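\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Qb{\bar{\mathbb{Q}}}
\def\z{\mathcal{Z}}
\def\W{\mathcal{W}}
\def\LL{\mathcal{L}}
\def\uh{\underline{H}}
\def\ns{\eta_S}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Kernels of reduced higher Abel-Jacobi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr's reduced maps $\chi_i$ are quotients of the higher Abel-Jacobi maps $\Psi_i$ for $0$-cycles, computed by integrating holomorphic forms over membranes. Using the recently announced period-orbit theorem, we show that $\chi_i$ has the same kernel as the transcendental part of $\Psi_i$ on all cycles with algebraically trivial spread, for every $i\geq 2$ and every smooth projective variety over $\Qb$. For arbitrary cycles, we deduce $\ker\chi_2=\ker\Psi_2$ from that theorem and one inclusion of the Mumford-Tate conjecture. Several cases in higher genus are proved by classical transcendence theory alone.
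\end{abstract}

\maketitle

\section{\textbf{Introduction}}

By Abel's theorem, integrals of holomorphic $1$-forms decide whether a $0$-cycle of degree zero on a curve is rationally trivial. How much can be decided in higher dimension by integrating holomorphic forms only?

Let $X/\Qb$ be smooth projective of dimension $n$. Spreading a $0$-cycle $\z$ on $X_\C$ out over $\Qb$ gives a cycle $\bar\zeta$ on a product $X\times S$. The Hodge theory of this spread yields Lewis's filtration $\LL^\bullet$ on $CH^n(X_\C)$ and invariants $\Psi_i$ on its graded pieces \cite{L}. Kerr \cite{K1} constructed quotients $\chi_i$ of the $\Psi_i$ in the spirit of Abel. A topological $(i-1)$-cycle on $S$ sweeps out a boundary on $X$, and one integrates the holomorphic $i$-forms over a membrane filling it.

The passage to $\chi_i$ discards the rest of the Hodge filtration, so one would expect a loss of information. Kerr tested this on the cycles
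\begin{equation}\label{box}
\z=((p)-(o))\times\W\quad\text{on}\quad C_1\times C_2,
\end{equation}
where the curves (of positive genus), the point $o$ and the degree-zero divisor $\W$ are defined over $\Qb$, and $p$ is not. Here $\Psi_2(\z)\neq0$ exactly when $AJ(\W)$ is nontorsion (\cite{RS}, \cite[Prop.~15.1]{K1}). He proved that the same is true of $\chi_2$ when both curves are \emph{elliptic}, assuming a conjecture of Waldschmidt if they are non-isogenous and without complex multiplication \cite[Prop.~16.1]{K1}. He also remarked that he knew no $0$-cycle with $\chi_2(\z)=0$ and $\Psi_2(\z)\neq0$. The nonvanishing of $\Psi_i$ was extended to exterior products in all degrees in \cite{K2}.

Our main result, Theorem \ref{main}, applies to any $X$, any $i\geq2$, and any cycle $\z\in\LL^i$ whose spread is algebraically equivalent to zero. This class contains the cycles \eqref{box} and is closed under sums and correspondences. For such cycles
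\[
\chi_i(\z)=0\iff\text{the transcendental part of }\Psi_i(\z)\text{ vanishes},
\]
and both conditions amount to the vanishing of an explicit map between spaces of holomorphic forms. For $i=2$ they are equivalent to $\Psi_2(\z)=0$. In particular, Kerr's proposition holds for curves of every genus, and $\chi_i$ detects the exterior products of \cite[Thm.~$1'$]{K2} (Corollary \ref{products}).

For other cycles we prove two things. If the spread is homologically trivial, then $\chi_i(\z)=0$ forces a corresponding $2$-adic Abel-Jacobi class to vanish (Theorem \ref{adic}). And if Mumford-Tate groups are contained in $2$-adic monodromy groups, then $\ker\chi_2=\ker\Psi_2$ on every $X$ (Theorem \ref{all}). We have not been able to remove this last hypothesis.

The status of the transcendental input needs a comment. The results just described rest on the period-orbit theorem announced by OpenAI \cite{O1}, stated as Theorem \ref{orbit} below. This is a recent preprint, which we know through the accounts in \cite{Is,Wa,X} and whose proof we have not checked. Together with the classical description of Galois images for elliptic curves, it gives the instance of Waldschmidt's conjecture that Kerr needs. So we claim nothing new for a product of two elliptic curves.

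In \S9 we prove, independently of \cite{O1} and of any conjecture, that $\chi_2$ detects \eqref{box} in two further situations. One is that a Jacobian has a suitable CM factor. The other is that $C_2$ is any elliptic curve and $J(C_1)$ is not isogenous to a power of an elliptic curve or of a quaternionic abelian surface. This covers, for example, every $C_1$ of genus $\geq2$ with $\End J(C_1)=\Z$.

Part 1 (\S\S2--3) contains the Hodge theory, Part 2 (\S\S4--7) the comparison theorems, and Part 3 (\S\S8--9) the applications to products.

\part{Hodge-theoretic preliminaries}

\section{\textbf{Review of the invariants}}

Fix $\Qb\subset\C$ and an integer $i\geq2$. Chow groups and cohomology have rational coefficients unless otherwise indicated. Let $k\subset\C$ be finitely generated over $\Qb$, and let $S/\Qb$ be smooth projective with $\Qb(S)\cong k$. A cycle $\z\in CH^n(X_k)$ is the generic fibre of a \emph{full spread} $\bar\zeta\in Z^n(X\times S)$. We write $\zeta$ for its restriction to $X\times U$, where $U\subset S$ is a sufficiently small affine open subset defined over $\Qb$. Cohomology of $\ns$ means the direct limit over such $U$.

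\subsection*{Notation:}
Put
\[
A:=H^{2n-i}(X,\Q(n))\cong H_i(X,\Q),\qquad
\uh:=\operatorname{im}\{H^{i-1}(S)\to H^{i-1}(\ns)\}.
\]
These are Hodge structures of weights $-i$ and $i-1$. The annihilator of $\Omega^i(X)$ in $A_\C$ is $F^{1-i}A_\C$. Set
\[
V:=A_\C/F^{1-i}A_\C=\Omega^i(X)^\vee,\qquad K:=A\cap F^{1-i}A_\C,\qquad \Lambda:=A/K\subset V.
\]
Let $K_h$ be the largest sub-Hodge structure of $A$ contained in $K$, and let $A_{tr}:=A/K_h$. For $i=2$ we have $K=K_h$, since a real vector in $F^{-1}A_\C$ has type $(-1,-1)$. For $i\geq3$ this equality can fail for varieties over $\C$ \cite{Gro}.

\subsection*{The full invariant:}
Absolute Hodge cohomology of $X\times U$ carries a Leray filtration, functorial in $X$ and $U$, with exact sequences
\begin{multline}\label{leray}
0\to\Ext^1_{\rm MHS}(\Q(0),H^{i-1}(U)\otimes A)\to Gr^i_{\LL}H^{2n}_{\mathcal H}(X\times U,\Q(n))\\
\to\Hom_{\rm MHS}(\Q(0),H^i(U)\otimes A)\to0 ;
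\end{multline}
see \cite{L} and \cite[\S\S3--4]{K1}. One has $\z\in\LL^iCH^n(X_k)$ when the class of $\zeta$ lies in $\LL^i$ for small $U$. Then $\Psi_i(\z)$ is its image in the limit of the middle terms. (The targets used in \cite{L,K1} are subgroups of these limits.)

The image of $\Psi_i(\z)$ on the right is written $[\zeta]_i$. If this is zero, then $\Psi_i(\z)$ is an element $[AJ\zeta]_{i-1}$ of the limit of the left-hand terms. If $\bar\zeta$ is homologically trivial, $[AJ\zeta]_{i-1}$ is the image of a K\"unneth component of $AJ(\bar\zeta)$. A superscript $tr$ denotes the image under $A\to A_{tr}$, called the \emph{transcendental part} (cf.\ \cite[\S12]{K1}).

\subsection*{The reduced invariant:}
Recall that for a mixed Hodge structure $M$,
\[
\Ext^1_{\rm MHS}(\Q(0),M)=W_0M_\C/(W_0M+F^0W_0M_\C).
\]
Let $H$ be a mixed Hodge structure with $F^iH_\C=0$, such as $H^{i-1}(U)$ or $\uh$. Then
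\begin{equation}\label{F0}
F^0(H\otimes A)_\C\subseteq H_\C\otimes F^{1-i}A_\C .
\end{equation}
So the projection $A_\C\to V$ induces a map
\[
\rho:\ \Ext^1_{\rm MHS}(\Q(0),H\otimes A)\longrightarrow H\otimes_\Q(V/\Lambda).
\]
It is functorial in $H$ and factors through the transcendental part.

We need only the following properties of $\chi_i$, from \cite[\S\S10--11, Prop.~11.2, Cor.~11.3]{K1}.

\begin{prop}[Kerr]\label{kerr}
Let $\z\in\LL^iCH^n(X_k)$.
\begin{enumerate}
\item[(i)] If $\Psi_i(\z)=0$, then $\chi_i(\z)=0$.
\item[(ii)] If $\chi_i(\z)=0$, then $\bar\zeta^*:\Omega^i(X)\to\Omega^i(S)$ is zero.
\item[(iii)] If $[\zeta]_i=0$, then $\chi_i(\z)=\rho([AJ\zeta]_{i-1})$. This lies in the subgroup $\uh\otimes(V/\Lambda)$ of $H^{i-1}(\ns)\otimes(V/\Lambda)$.
\end{enumerate}
\end{prop}

\section{\textbf{The transcendental part}}

Say that $X$ satisfies $\mathrm{GHC}_i$ if every sub-Hodge structure of $H^i(X)$ with no $(i,0)$-part is supported on a divisor. By specialization, the divisor may then be taken over $\Qb$. The Lefschetz $(1,1)$ theorem says that $\mathrm{GHC}_2$ always holds.

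\begin{lem}\label{tr}
Suppose that $X$ satisfies $\mathrm{GHC}_i$, and let $\z\in\LL^iCH^n(X_k)$.
\begin{enumerate}
\item[(i)] If $\chi_i(\z)=0$, then $[\zeta]_i=0$.
\item[(ii)] If $[\zeta]_i=0$ and $[AJ\zeta]^{tr}_{i-1}=0$, then $\Psi_i(\z)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The annihilator $T\subseteq H^i(X)$ of $K_h$ is the smallest sub-Hodge structure with $\Omega^i(X)\subseteq T_\C$. Choose a complementary sub-Hodge structure $T'$. By $\mathrm{GHC}_i$ and \cite[III, 8.2.8]{De}, $T'$ lies in the Gysin image of $H^{i-2}(\widetilde D)$, where $\widetilde D$ is a desingularization of a divisor defined over $\Qb$. Dually, the restriction
\[
r:A\to A':=H^{2n-i}(\widetilde D,\Q(n))
\]
is injective on $K_h$. Hence $A\to A_{tr}\oplus A'$ is injective, and it is split by semisimplicity.

The pullback of $\z$ to $\widetilde D_k$ vanishes, because $\dim\widetilde D<n$. By functoriality of \eqref{leray}, $r$ kills $[\zeta]_i$, and it kills $[AJ\zeta]_{i-1}$ when that is defined. So each of these classes vanishes if its transcendental part does. This proves (ii).

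For (i), view $[\zeta]_i$ as the morphism $\zeta^*:H^i(X)\to H^i(U)$. It kills $\Omega^i(X)$ by Proposition \ref{kerr}(ii), so it kills $T$. This means that $[\zeta]_i^{tr}=0$.
\end{proof}

The next lemma allows us to cut down the base of the spread.

\begin{lem}\label{lef}
There is a smooth closed subvariety $U'\subseteq U$, defined over $\Qb$ and of dimension $\leq i-1$, such that
\[
\Ext^1_{\rm MHS}(\Q(0),H^{i-1}(U)\otimes A_{tr})\to\Ext^1_{\rm MHS}(\Q(0),H^{i-1}(U')\otimes A_{tr})
\]
is injective.
\end{lem}

\begin{proof}
If $\dim U\leq i-1$, take $U'=U$. Otherwise let $U'$ be a general linear section of dimension $i-1$, defined over $\Qb$. The Lefschetz theorem for smooth quasi-projective varieties \cite[Part II]{GM} shows that $H^{i-1}(U)\to H^{i-1}(U')$ is injective. Call its cokernel $Q$.

The kernel of the displayed map is a quotient of $\Hom_{\rm MHS}(Q^\vee,A_{tr})$. Since $F^iQ_\C=0$, we have $Q_\C^\vee=F^{1-i}Q_\C^\vee$. So the image of a morphism $Q^\vee\to A_{tr}$ pulls back to a sub-Hodge structure of $A$ contained in $K$. By the definition of $K_h$, the morphism is zero.
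\end{proof}

\part{Comparison of the invariants}

\section{\textbf{Periods and Galois groups}}

By a \emph{system} $H$ we mean a rational mixed Hodge structure $H_B$, a filtered $\Qb$-vector space $H_{dR}$, and an action of $\Gal(\Qb/L)$ on $H_B\otimes\Q_2$ for some number field $L$, together with a filtered isomorphism
\[
c:H_B\otimes\C\xrightarrow{\ \sim\ }H_{dR}\otimes\C .
\]
We require these data to come from geometry. That is, $H$ must be a subquotient of a sum of tensor products of Tate objects and cohomology groups of smooth quasi-projective $\Qb$-varieties, cut out by maps which are compatible in the three realizations. We enlarge $L$ freely, and often write $H$ for $H_B$.

\begin{thm}[Period-orbit theorem, {\cite[Thm.~7.3]{O1}}; cf.\ {\cite[\S8]{Is}}, \cite{Wa}]\label{orbit}
Let $H$ be a system. The identity component of the Zariski closure of the Galois image is $G_{\Q_2}$, for an algebraic subgroup $G\subseteq GL(H_B)$ defined over $\Q$. In bases of $H_B$ and $H_{dR}$, every polynomial over $\Qb$ which vanishes at the matrix of $c$ also vanishes at that of $c\circ g$, for all $g\in G(\C)$.
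\end{thm}

We use only the following linear consequence.

\begin{cor}\label{linear}
Let $\Phi\subseteq H_{dR}$ be a $\Qb$-subspace, and put $N=\{e\in H_B\,|\,c(e)\in\Phi_\C\}$. Then $N\otimes\Q_2$ is stable under $\Gal(\Qb/L)$ for $L$ large enough.
\end{cor}

\begin{proof}
For fixed $e\in N$, the condition $c(e)\in\Phi_\C$ is a set of $\Qb$-linear equations in the entries of $c$. Hence $c(ge)\in\Phi_\C$ for all $g\in G(\C)$. Differentiating gives $xe\in N$ for all rational $x\in\Lie G$. As $G$ is connected, it preserves $N$.
\end{proof}

Taking $H=A$ and $\Phi=F^{1-i}A_{dR}$, we see that $K\otimes\Q_2$ is Galois stable. Thus $\Lambda\otimes\Q_2$ is a Galois module.

\section{\textbf{A $2$-adic counterpart of $\chi_i$}}

The vanishing of $\chi_i$ is a set of linear relations among the periods of a single extension. The following proposition turns these relations into a splitting.

\begin{prop}\label{split}
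Let
\[
0\to H\otimes A\to E\to\Q(0)\to0
\]
be an exact sequence of systems with $F^iH_\C=0$. Suppose that its class $[E]$, as an extension of mixed Hodge structures, satisfies $\rho([E])=0$. Then there is a subspace $N\subseteq E_B$ such that
\begin{enumerate}
\item[(i)] $N\cap(H\otimes A)=H\otimes K$;
\item[(ii)] $N$ maps onto $\Q(0)$;
\item[(iii)] $N\otimes\Q_2$ is stable under $\Gal(\Qb/L)$ for $L$ large enough.
\end{enumerate}
In particular, the Galois extension class of $E$ maps to zero in $H^1(L,H\otimes\Lambda\otimes\Q_2)$.
\end{prop}

\begin{proof}
Consider the $\Qb$-subspace
\[
\Phi:=F^0E_{dR}+H_{dR}\otimes F^{1-i}A_{dR}\subseteq E_{dR}.
\]
Identify the two complexifications by $c$, and put $N:=E_B\cap\Phi_\C$. Then (iii) is Corollary \ref{linear}.

By \eqref{F0}, the intersection of $\Phi_\C$ with $(H\otimes A)_\C$ is $H_\C\otimes F^{1-i}A_\C$. Expanding in a rational basis of $H$ shows that the rational vectors in this space form $H\otimes K$. This is (i).

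Up to sign, $[E]$ is represented by $e_\Q-e_F$, where $e_\Q\in E_B$ and $e_F\in F^0E_\C$ are lifts of $1$ lying in $W_0$. The hypothesis $\rho([E])=0$ says that
\[
e_\Q-e_F=t+w,\qquad t\in H\otimes A,\quad w\in H_\C\otimes F^{1-i}A_\C .
\]
So $e_\Q-t=e_F+w$ is an element of $N$ lifting $1$. This is (ii).

Finally, $(N/(H\otimes K))\otimes\Q_2$ is a Galois-stable line in $(E/(H\otimes K))\otimes\Q_2$ which maps isomorphically to $\Q_2$.
\end{proof}

\subsection*{The extension attached to a cycle:}
Let $U_0/\Qb$ be smooth and quasi-projective, and let $\zeta_0\in Z^n(X\times U_0)$ be homologically trivial. Suppose its support has $m$ components. The localization sequence
\begin{multline*}
0\to H^{2n-1}(X\times U_0)(n)\to H^{2n-1}((X\times U_0)\setminus|\zeta_0|)(n)\\
\to\Q(0)^m\to H^{2n}(X\times U_0)(n)
\end{multline*}
is compatible with the three realizations. Pull it back along $\zeta_0:\Q(0)\to\Q(0)^m$ and push it out along the K\"unneth projection. This gives an extension of systems
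\begin{equation}\label{ext}
0\to H^{i-1}(U_0)\otimes A\to E(\zeta_0)\to\Q(0)\to0 .
\end{equation}
Its Hodge and Galois extension classes are the corresponding K\"unneth components of the complex and $2$-adic Abel-Jacobi classes of $\zeta_0$ \cite[\S9]{Ja}.

\begin{thm}\label{adic}
Let $\z\in\LL^iCH^n(X_k)$ have a homologically trivial full spread $\bar\zeta$. If $\chi_i(\z)=0$, then for $L$ large enough the $2$-adic Abel-Jacobi class of $\bar\zeta$ maps to zero in
\[
H^1(L,\ \uh\otimes\Lambda\otimes\Q_2).
\]
\end{thm}

\begin{proof}
For small $U$, $\uh$ is the image of $H^{i-1}(S)\to H^{i-1}(U)$, so it is a system. Let $E$ be the push-out of $E(\bar\zeta)$ along $H^{i-1}(S)\to\uh$. By Proposition \ref{kerr}(iii), $\rho([E])=\chi_i(\z)=0$. Now apply Proposition \ref{split}.
\end{proof}

\section{\textbf{Cycles with algebraically trivial spread}}

\subsection*{The setting:}
Let $Y/\Qb$ be smooth, projective and connected. Let $\W$ be a $0$-cycle of degree zero on $Y$, \emph{defined over $\Qb$}, and let $\Gamma\in CH^n((Y\times X)_k)$. We consider
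\[
\z=\Gamma_*\W .
\]
If $\bar\Gamma\in CH^n(Y\times X\times S)$ is a spread of $\Gamma$, then $\bar\zeta=\bar\Gamma_*\W$ is a spread of $\z$. So these are exactly the cycles having a full spread which is algebraically equivalent to zero over $\Qb$. In particular $[\zeta]_i=0$.

After multiplying $\W$ by a positive integer, we may assume that its Albanese image $P\in\Alb(Y)(\Qb)$ generates a Zariski-dense subgroup of an abelian subvariety $B$. Thus $B=0$ exactly when $P$ is torsion. Let
\[
\mu:\ \Omega^i(X)\xrightarrow{\ \bar\Gamma^*\ }\Omega^i(S\times Y)\to\Omega^{i-1}(S)\otimes\Omega^1(Y)\to\Omega^{i-1}(S)\otimes\Omega^1(B).
\]
The second arrow is the K\"unneth projection, and the third is restriction from $\Alb(Y)$ to $B$.

\begin{thm}\label{main}
Suppose that $\z=\Gamma_*\W$ lies in $\LL^iCH^n(X_k)$. The following are equivalent:
\begin{enumerate}
\item[(I)] $\chi_i(\z)\neq0$;
\item[(II)] $[AJ\zeta]^{tr}_{i-1}\neq0$;
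\item[(III)] $\mu\neq0$.
\end{enumerate}
If $i=2$, or more generally if $X$ satisfies $\mathrm{GHC}_i$, they are also equivalent to
\begin{enumerate}
\item[(IV)] $\Psi_i(\z)\neq0$.
\end{enumerate}
\end{thm}

The proof uses a standard fact from Kummer theory, in the style of \cite{Ri}. Write $V_2B=H_1(B,\Q_2)$, and let $\kappa:B(L)\otimes\Q_2\to H^1(L,V_2B)$ be the Kummer map.

\begin{lem}\label{kummer}
Let $M$ be a $2$-adic representation of $\Gal(\Qb/L)$ which is pure of weight $-1$, and let $f:V_2B\to M$ be equivariant. If $f_*\kappa(P)=0$, then $f=0$.
\end{lem}

\begin{proof}
By purity, $M/\operatorname{im}f$ has no nonzero invariants. So $\kappa(P)$ already vanishes in $H^1(L,V_2B/\ker f)$. By Faltings \cite{F}, $V_2B$ is semisimple, with endomorphism algebra $\End_L(B)\otimes\Q_2$. This algebra therefore contains an idempotent $\varepsilon$ with kernel $\ker f$, and $\kappa(\varepsilon P)=\varepsilon_*\kappa(P)=0$.

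The Mordell-Weil theorem makes $\kappa$ injective, so $\varepsilon P=0$ in $B(L)\otimes\Q_2$. The map $\End_L(B)\to B(L)$, $\phi\mapsto\phi(P)$, is injective because $\Z P$ is dense. It remains injective after tensoring with $\Q_2$. Hence $\varepsilon=0$, and so $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A K\"unneth component of $\bar\Gamma$, restricted to $H_1(B)\subseteq H_1(Y)$, gives a morphism of systems
\[
\gamma:H_1(B)\to H^{i-1}(S)\otimes A .
\]
Abel-Jacobi maps commute with correspondences. So the complex and $2$-adic Abel-Jacobi classes of $\bar\zeta$ have components $\gamma_*AJ(P)$ and $\pm\gamma_*\kappa(P)$. We may also read $\gamma$ as a morphism of Hodge structures
\[
\gamma^*:H^i(X)\to H^{i-1}(S)\otimes H^1(B),
\]
whose $(i,0)$-part is $\pm\mu$.

(I)$\Rightarrow$(II). This holds because $\rho$ factors through the transcendental part.

(II)$\Rightarrow$(III). Suppose $\mu=0$. Then the image of the transpose
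\[
H_{i-1}(S)\otimes H_1(B)\to A
\]
of $\gamma^*$ is annihilated by $\Omega^i(X)$. It is a sub-Hodge structure, so it lies in $K_h$. Thus $\gamma$ takes values in $H^{i-1}(S)\otimes K_h$, and $[AJ\zeta]^{tr}_{i-1}=0$.

(III)$\Rightarrow$(I). Suppose $\chi_i(\z)=0$. Let
\[
f:H_1(B)\to\uh\otimes\Lambda
\]
be the map induced by $\gamma$. After tensoring with $\Q_2$ it is Galois equivariant. Its target is then a quotient of $H^{2n-1}(X\times S,\Q_2(n))$, so it is pure of weight $-1$. Theorem \ref{adic} gives $f_*\kappa(P)=0$, and Lemma \ref{kummer} gives $f=0$.

Now let $\omega\in\Omega^i(X)$. As a functional on $A$, it factors through $\Lambda$. Since $f=0$, the class $\gamma^*\omega$ maps to zero in $\uh_\C\otimes H^1(B,\C)$. But $\gamma^*\omega$ lies in $\Omega^{i-1}(S)\otimes\Omega^1(B)$. Moreover $\Omega^{i-1}(S)$ injects into $\uh_\C$, because classes supported on a divisor have no $(i-1,0)$-part \cite[III, 8.2.8]{De}. Hence $\mu(\omega)=0$.

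Finally, (I)$\Rightarrow$(IV) is Proposition \ref{kerr}(i). Under $\mathrm{GHC}_i$, the implication (IV)$\Rightarrow$(II) is Lemma \ref{tr}(ii).
\end{proof}

\begin{rem}
The field $\Qb$ cannot be replaced by an arbitrary algebraically closed subfield of $\C$. Over a field of transcendence degree one, \cite[Rem.~16.2]{K1} gives a cycle of the form \eqref{box} which satisfies the analogues of (II)--(IV) but not that of (I).
\end{rem}

\section{\textbf{Arbitrary cycles}}

In \S6 we returned from Galois theory to Hodge theory by means of the theorems of Mordell-Weil and Faltings. For a general cycle we need instead the following hypothesis on a system $H$, where $MT$ denotes the Mumford-Tate group.
\begin{enumerate}
\item[(M)] $MT(H_B)_{\Q_2}$ is contained in the identity component of the Zariski closure of the Galois image.
\end{enumerate}
This is one inclusion of the Mumford-Tate conjecture. For abelian varieties the conjecture is announced in \cite{O2}. Mumford-Tate groups of mixed systems also occur in the accounts \cite[\S8]{Is} and \cite[\S4]{X} of the announced results. We cannot quote (M) in the generality required, so we keep it as an assumption. It is used only in this section, and for a given cycle it is needed for only one system.

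\begin{thm}\label{all}
Assume {\rm(M)} for the systems \eqref{ext}, and let $\z\in\LL^iCH^n(X_k)$.
\begin{enumerate}
\item[(i)] If $[\zeta]_i=0$, then $\chi_i(\z)=0$ if and only if $[AJ\zeta]^{tr}_{i-1}=0$.
\item[(ii)] If $X$ satisfies $\mathrm{GHC}_i$, then $\chi_i(\z)=0$ if and only if $\Psi_i(\z)=0$.
\end{enumerate}
In particular, $\ker\chi_2=\ker\Psi_2$ for every $X$.
\end{thm}

\begin{proof}
Part (ii) follows from (i), Lemma \ref{tr} and Proposition \ref{kerr}(i). In (i), only the direct implication needs proof. So let $[\zeta]_i=0$ and $\chi_i(\z)=0$. For $U$ small enough, $[AJ\zeta]_{i-1}$ is represented by the class
\[
a\in\Ext^1_{\rm MHS}(\Q(0),H^{i-1}(U)\otimes A)
\]
of $\zeta$, and $\rho(a)=0$.

Choose $U'$ as in Lemma \ref{lef}. Put $H=H^{i-1}(U')$, and let $\zeta'$ and $a'$ be the restrictions of $\zeta$ and $a$. It suffices to show that $(a')^{tr}=0$, and we may assume $H\neq0$.

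Since $U'$ is affine of dimension $\leq i-1$, we have $H^j(U')=0$ for $j\geq i$. By \eqref{leray} and its analogues in higher degree,
\[
\LL^iH^{2n}_{\mathcal H}(X\times U',\Q(n))=\Ext^1_{\rm MHS}(\Q(0),H\otimes A).
\]
So $\zeta'$ is homologically trivial, and $E:=E(\zeta')$ has class $a'$. As $\rho(a')=0$, Proposition \ref{split} provides a subspace $N\subseteq E_B$.

By (M) and Proposition \ref{split}(iii), $N$ is stable under $MT(E_B)$. It is therefore a sub-mixed Hodge structure, and so is $N\cap(H\otimes A)=H\otimes K$. Contracting with $H^\vee$ shows that $K$ is a sub-Hodge structure of $A$, that is, $K=K_h$. Now $N/(H\otimes K)$ splits the extension
\[
0\to H\otimes A_{tr}\to E/(H\otimes K)\to\Q(0)\to0
\]
of mixed Hodge structures. The class of this extension is $(a')^{tr}$.
\end{proof}

\part{Applications to exterior products}

\section{\textbf{Products in all degrees}}

Let $X=X_1\times Y$, with both factors smooth projective over $\Qb$. Take $\z_1\in\LL^{i-1}CH_0((X_1)_k)$ with full spread $\bar\zeta_1$, and take $\W$ and $P$ as in \S6. The filtration is multiplicative \cite{L}, so
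\[
\z:=\z_1\times\W\in\LL^iCH_0(X_k).
\]

\begin{cor}\label{products}
One has $\chi_i(\z_1\times\W)\neq0$ if and only if $P$ is nontorsion and
\[
\bar\zeta_1^*:\Omega^{i-1}(X_1)\to\Omega^{i-1}(S)
\]
is nonzero.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $\Gamma=\z_1\times\Delta_Y$. The map $\mu$ vanishes on every K\"unneth summand of $\Omega^i(X)$ except $\Omega^{i-1}(X_1)\otimes\Omega^1(Y)$. There it is, up to sign, the tensor product of $\bar\zeta_1^*$ with the surjection $\Omega^1(Y)\to\Omega^1(B)$.
\end{proof}

\begin{cor}\label{curves}
Let $C_1,\dots,C_n$ ($n\geq2$) be smooth projective curves of positive genus over $\Qb$. For $j<n$, let $o_j\in C_j(\Qb)$ and $p_j\in C_j(\C)$, with the $p_j$ algebraically independent over $\Qb$. Let $\W$ be a divisor of degree zero on $C_n$, defined over $\Qb$. For
\[
\z=((p_1)-(o_1))\times\cdots\times((p_{n-1})-(o_{n-1}))\times\W,
\]
the following are equivalent: $AJ(\W)$ is nontorsion; $\chi_n(\z)\neq0$; $\Psi_n(\z)\neq0$; and $\z$ is nonzero in the Chow group.
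\end{cor}

\begin{proof}
Take $S=X_1=C_1\times\cdots\times C_{n-1}$. Then $\bar\zeta_1^*$ is the identity on $\Omega^{n-1}(X_1)\neq0$. So the first condition implies the second by Corollary \ref{products}, and hence the third and fourth. If $AJ(\W)$ is torsion, then $\W$ is rationally trivial by Abel's theorem, and so is $\z$.
\end{proof}

For $n=2$ and elliptic curves, this is the statement of \cite[Prop.~16.1]{K1}.

\section{\textbf{What classical transcendence theory gives}}

Nothing in this section depends on Theorem \ref{orbit}. We keep the notation of \S8. Let $R\subseteq\uh$ be the image of $\zeta_1^*:H^{i-1}(X_1)\to\uh$, and assume $R^{i-1,0}\neq0$. For the cycles \eqref{box}, $R=H^1(C_1)$.

\begin{thm}\label{classical}
One has $\chi_i(\z_1\times\W)\neq0$ in each of the following cases.
\begin{enumerate}
\item[(1)] $P$ is nontorsion, and $R$ has a CM sub-Hodge structure with nonzero $(i-1,0)$-part.
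\item[(2)] $P$ has nontorsion image in a CM quotient of $\Alb(Y)$.
\item[(3)] $i=2$, $X_1=C_1$ is a curve, and $\z_1=(p)-(o)$ as in \eqref{box}; the point $P$ has nontorsion image in an elliptic quotient of $\Alb(Y)$; and $J(C_1)$ is isogenous neither to a power of an elliptic curve nor to a power of an abelian surface with quaternionic multiplication.
\end{enumerate}
\end{thm}

\subsection*{Notation:}
Choose a simple quotient $\pi:\Alb(Y)\to B'$ with $\pi(P)$ nontorsion, taking it CM in case (2) and elliptic in case (3). Let $\xi\in\Lie B'_\C$ be the logarithm of $\pi(P)$ given by a chain $\partial^{-1}\W$. Let $\delta_1,\dots,\delta_m$ be a basis of $H_1(B',\Z)\subset\Lie B'_\C$.

\begin{lem}\label{eigen}
If $\chi_i(\z_1\times\W)=0$, there are $M_1,\dots,M_m\in\End_\Q(R)$ such that
\begin{equation}\label{pencil}
\sum_r\eta(\delta_r)M_rv=\eta(\xi)v\qquad\text{for all }\eta\in\Omega^1(B'),\ v\in R^{i-1,0}.
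\end{equation}
\end{lem}

\begin{proof}
The spread $\bar\zeta_1\times\W$ bounds $\bar\zeta_1\times\partial^{-1}\W$. So, up to sign, $[AJ\zeta]_{i-1}$ has a representative in $(\uh\otimes A)_\C$ whose contraction with $\omega\wedge\pi^*\eta$ is $\eta(\xi)\,\zeta_1^*\omega$, for all $\omega\in\Omega^{i-1}(X_1)$. By Proposition \ref{kerr}(iii), some rational tensor in $\uh\otimes A$ has the same contractions. This gives $\Q$-linear maps $t_r:H^{i-1}(X_1)\to\uh$ with
\[
\sum_r\eta(\delta_r)\,t_r(\omega)=\eta(\xi)\,\zeta_1^*\omega .
\]
Choose a morphism of Hodge structures $s:R\to H^{i-1}(X_1)$ with $\zeta_1^*s=\mathrm{id}$, and a linear retraction $u:\uh\to R$. Put $M_r=u\circ t_r\circ s$.
\end{proof}

\subsection*{The transcendental input:}
W\"ustholz's analytic subgroup theorem \cite{Wu} says the following for an abelian variety over $\Qb$. If a tangent vector has algebraic exponential, then the smallest $\Qb$-subspace whose complexification contains it is the Lie algebra of an abelian subvariety. We need a well-known consequence.

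\begin{lem}\label{wus}
If $\eta\in\Omega^1(B')$ is nonzero and defined over $\Qb$, then $\eta(\xi)\notin\sum_r\Qb\,\eta(\delta_r)$.
\end{lem}

\begin{proof}
Let $\lambda_1,\dots,\lambda_d\in H_1(B',\Z)$ be a basis of $H_1(B',\Q)$ over the division algebra $D=\End(B')\otimes\Q$. A relation contradicting the lemma can be written as $\eta(\xi)=\sum_j\eta_j(\lambda_j)$, with forms $\eta_j$ defined over $\Qb$. Then $(\xi,\lambda_1,\dots,\lambda_d)$ lies in a hyperplane defined over $\Qb$, hence in the Lie algebra of a proper abelian subvariety of $(B')^{d+1}$. This gives a nontrivial $D$-linear relation among $\xi,\lambda_1,\dots,\lambda_d$. It must involve $\xi$. So $\xi\in H_1(B',\Q)$, and $\pi(P)$ is torsion, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
Suppose that $\chi_i(\z_1\times\W)=0$, so that \eqref{pencil} holds. Below, $\eta$ is nonzero and defined over $\Qb$.

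\smallskip\noindent\emph{Case 1.} The Hodge decomposition of a CM Hodge structure is defined over $\Qb$. So there is a nonzero $v\in R^{i-1,0}\cap(R\otimes\Qb)$. Apply to \eqref{pencil} a linear form defined over $\Qb$ which takes the value $1$ on $v$. The result contradicts Lemma \ref{wus}.

\smallskip\noindent\emph{Case 2.} Take $\eta$ to be an eigenform for the CM field of $B'$. As $H_1(B',\Q)$ is a line over this field, every $\eta(\delta_r)$ is an algebraic multiple of $\eta(\delta_1)\neq0$. By \eqref{pencil}, $\eta(\xi)/\eta(\delta_1)$ is an eigenvalue of a matrix with algebraic entries. It is therefore algebraic, which again contradicts Lemma \ref{wus}.

\smallskip\noindent\emph{Case 3.} By Case 2, we may assume that the elliptic curve $B'$ has no CM. Then $\tau:=\eta(\delta_2)/\eta(\delta_1)$ is transcendental, by Schneider's theorem \cite{Sc}. Put
\[
x:=\eta(\xi)/\eta(\delta_1),\qquad M:=M_1+\tau M_2 .
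\]
Lemma \ref{wus} says that
\begin{equation}\label{notlin}
x\notin\Qb+\Qb\tau .
\end{equation}

Let $g$ be the genus of $C_1$, so that $\dim R=2g$. By \eqref{pencil}, $\ker(M-x)$ contains $R^{1,0}$, which has dimension $g$. Every conjugate of $x$ over $\Q(\tau)$ is an eigenvalue of $M$, with an eigenspace of the same dimension as that of $x$. Hence $x$ has degree at most $2$ over $\Q(\tau)$.

The polynomial $\det(T-M_1-\tau M_2)\in\Q[\tau,T]$ is monic in $T$, and its total degree equals its degree in $T$. The same then holds for each monic factor, in particular for the minimal polynomial of $x$. By \eqref{notlin}, that polynomial is not linear. So it is quadratic, $M$ is diagonalizable, and $\ker(M-x)=R^{1,0}$.

Complete the square by adding the same element of $\Q+\Q\tau$ to $x$ and to $M$. This preserves \eqref{notlin} and gives
\[
x^2=a+b\tau+c\tau^2,\qquad M^2=(a+b\tau+c\tau^2)\,\mathrm{id},\qquad a,b,c\in\Q .
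\]
By \eqref{notlin}, $b^2\neq4ac$. Comparing coefficients of $\tau$ yields
\[
M_1^2=a,\qquad M_1M_2+M_2M_1=b,\qquad M_2^2=c .
\]
Thus $R$ is a module over the Clifford algebra $\mathcal Q$ of a nondegenerate binary quadratic form, which is a quaternion algebra over $\Q$.

Write $R\cong R_0^{\oplus d}$, where $R_0$ is the simple $\mathcal Q$-module. Every $\mathcal Q$-linear endomorphism of $R$ preserves $\ker(M-x)=R^{1,0}$. So this is a decomposition into isomorphic Hodge structures. If $\mathcal Q$ is split, then $\dim R_0=2$, and $J(C_1)$ is isogenous to a power of an elliptic curve. Otherwise $\dim R_0=4$, and $\mathcal Q^{\rm op}$ acts on $R_0$ by Hodge endomorphisms. Then $J(C_1)$ is isogenous to a power of an abelian surface with quaternionic multiplication. Both possibilities were excluded.
\end{proof}

\end{document}
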